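\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\gl}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\jl}{\langle\lambda\rangle}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}
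\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Fourier series on compact symmetric spaces]{Fourier series on compact symmetric spaces: the Paley--Wiener theorem without $K$-finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fourier coefficients of a function of small support on a compact symmetric space $U/K$ extend to an entire function with values in a Hilbert space $\cH$. \'Olafsson and Schlichtkrull described the transforms of the $K$-finite smooth functions by an estimate of exponential type, and asked whether the estimate holds without $K$-finiteness.

We show that it fails on every $U/K$, and that no family of weighted estimates in the norm of $\cH$ describes the image. We then prove a Paley--Wiener theorem for all smooth functions and all distributions, with a norm that depends on the spectral parameter. It holds for all convex Weyl invariant supports in an explicit domain, which cannot be enlarged.
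\end{abstract}
\maketitle

\section{Introduction}

Let $U/K$ be a Riemannian symmetric space of compact type, for instance the sphere $S^n$. The Fourier coefficients $\tilde f(\mu)$ of a function on $U/K$ are indexed by the highest weights of the spherical representations. Following Sherman \cite{Sh}, one can regard them as elements of a single Hilbert space $\cH=L^2(K/M)$, which for $S^n$ is $L^2(S^{n-1})$. If $f$ is supported near the base point, they are the values at $\gl=\mu+\rho$ of an entire $\cH$-valued function $\cF f$.

\'Olafsson and Schlichtkrull proved in \cite[Thm.~7.2]{OS2} that, for sufficiently small $r$, the $K$-finite smooth functions supported in the ball of radius $r$ correspond under $\cF$ to the $K$-finite entire functions $\varphi$ which have a certain Weyl group symmetry and satisfy
\begin{equation}\label{e:old}
\|\varphi(\gl)\|\le C_N(1+|\gl|)^{-N}e^{r|\Re\gl|}\qquad(N\in\N).
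\end{equation}
They left open whether \eqref{e:old} holds for all smooth functions supported in the ball, see \cite[Section 8]{OS2}. For spaces of non-compact type the corresponding statement is a theorem of Helgason \cite{He73}. Earlier and later work on the compact case treats $K$-invariant functions \cite{OS1,OW}, $K$-invariant distributions \cite{OS3}, and spherical sections of line bundles \cite{HO}; see also the survey \cite{DO}. We know of no description of the image without a condition on the $K$-types.

The present paper answers the question and determines the image. The answer is negative for every $U/K$ and every $r>0$. In fact no system of weighted bounds on $\|\varphi(\gl)\|$ can characterize the transforms of the smooth functions (Theorem~\ref{t:nogo}). The main result, Theorem~\ref{t:main}, says that \eqref{e:old} becomes necessary and sufficient, with no assumption of $K$-finiteness, once $\|\cdot\|$ is replaced by a weighted $L^2$-norm $\|\cdot\|_\gl$ of the Poisson transform. The theorem holds for all $r<\pi/(2\max|\alpha|)$, where $\alpha$ runs over the restricted roots, and more generally for convex supports in the domain where $|\alpha|<\pi/2$ for all roots. This range is optimal (Theorem~\ref{t:sharp}). There is a version for distributions (Corollary~\ref{c:dist}). Section~\ref{s:explicit} gives two forms of the growth condition which do not involve the Poisson transform. In rank one it reads
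\[
\sum_\delta\|\varphi_\delta(\gl)\|\,\|\varphi_\delta(-\gl)\|\le C_N(1+|\gl|)^{-N}e^{2r|\Re\gl|},
\]
where the $\varphi_\delta$ are the isotypical components of $\varphi$.

Each single $K$-type is treated by the reduction of Torasso \cite{To} and of \cite{OS2}, which rests on results of Kostant \cite{Ko1}. The new norm provides the control which is needed to sum over the $K$-types. The idea of imposing Paley--Wiener estimates on the Poisson transform of $\cF f$ comes from the spectral projection theorems of Strichartz \cite{St} and Bray \cite{Br} on non-compact spaces. To reach the full range we use an estimate of Opdam \cite{Op}, in the extended form of Ho and \'Olafsson \cite{HO}. We also use the multitemporal wave equation (see \cite{He98}) together with Holmgren's theorem, which was applied to support problems on symmetric spaces in \cite{BS}.

\section{Basic notation}

The setting is that of \cite{OS2}. Thus $U$ is a connected compact semisimple Lie group with a nontrivial involution $\theta$, and $K_0=U^\theta_0\subset K\subset U^\theta$. We write $\fu=\fk\oplus\fq$, $x_0=eK$ and $\Exp Y=\exp(Y)x_0$. The metric comes from the negative of the Killing form, and invariant measures have mass one. Let $\fa\subset\fq$ be maximal abelian. Let $\Sigma\subset i\fa^*$ be the set of restricted roots, with multiplicities $m_\alpha$, positive system $\Sigma^+$, Weyl group $W$, and $\rho=\frac12\sum_{\Sigma^+}m_\alpha\alpha$. Put $M=Z_K(\fa)$. Then $K=K_0M$, so $K_0$ is transitive on $K/M$. Let $G\subset U_\C$ be the connected subgroup with Lie algebra $\fg=\fk+i\fq$. Its Iwasawa decomposition is written $g\in\kappa(g)\exp(H(g))N$, with $\kappa(g)\in K_0$ and $H(g)\in i\fa$.

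For $\gl\in\fa^*_\C$ we put $\jl=1+|\gl|$, and $\Re\gl\in\fa^*$ is the real part of $\gl$ on $\fa$. Thus $\Re\gl=0$ on the real span $i\fa^*$ of the roots. Let $\cT$ be the set of all $\gl$ for which $\gl-\Re\gl$ lies in the closed positive chamber. Every $W$-orbit meets $\cT$.

For a $W$-invariant set $\Gamma\subset\fa$ let $\hat\Gamma=\Ad(K)\Gamma$ and $X_\Gamma=\Exp\hat\Gamma$. By Kostant's convexity theorem \cite{Ko2}, the orthogonal projection $\mathrm{pr}\colon\fq\to\fa$ maps $\Ad(K)Z$ onto the convex hull of $WZ$, for $Z\in\fa$. Hence $\hat\Gamma$ is convex if $\Gamma$ is. By a \emph{body} we mean a compact convex $W$-invariant set $\Gamma\subset\fa$ with non-empty interior. It is a neighborhood of $0$. We let $C^\infty_\Gamma(U/K)$ be the space of smooth functions supported in $X_\Gamma$, and put
\[
q_\Gamma(\gl)=\max_{Z\in\Gamma}\Re(-\gl(Z)),\qquad
\nu_\gl(Y)=\max_{k\in K}\Re\big(-\gl(\mathrm{pr}\Ad(k)Y)\big)\quad(Y\in\fq).
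\]
Then $\nu_\gl$ is sublinear, $\nu_\gl(Y)\le|Y||\Re\gl|$, and $\nu_\gl\le q_\Gamma(\gl)$ on $\hat\Gamma$. If $\Gamma$ is the ball of radius $r$, then $q_\Gamma(\gl)=r|\Re\gl|$ and $X_\Gamma$ is the closed geodesic ball of radius $r$.

Let
\[
\Omega=\{Z\in\fa\mid |\alpha(Z)|<\pi/2\text{ for all }\alpha\in\Sigma\},
\]
so that $\hat\Omega=\{Y\in\fq\mid\|\ad Y\|<\pi/2\}$. The differential of $\Exp$ at $Y$, translated back to $x_0$, is $\sinh(\ad Y)/\ad Y$ (see \cite[Thm.~IV.4.1]{DS}), which is invertible for $Y\in2\hat\Omega$. If $Y,Y'\in\hat\Omega$ and $\Exp Y=\Exp Y'$, then $\exp2Y=\exp2Y'$, and the principal logarithm in the adjoint representation gives $Y=Y'$. Hence $\Exp\colon\hat\Omega\to X_\Omega$ is a diffeomorphism. We write $|\Exp Y|=|Y|$ for $Y\in\hat\Omega$. In the simply connected cover of $U/K$ the cut locus is the first conjugate locus \cite{Cr}, so there $\Exp$ is a diffeomorphism of $2\hat\Omega$ onto an open set.

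Let $\nu$ be a $K$-invariant sublinear function on $\fq$, and let $\nu_\eps$ be its convolution with a smooth radial probability density supported in the ball of radius $\eps$. Then $\nu_\eps$ is smooth and $K$-invariant, $\nu_\eps\ge\nu$, $\nu_\eps\to\nu$ uniformly, and $d\nu_\eps(V)\le\nu(V)$ at every point.

\begin{lemma}\label{l:lip}
Let $T(t)$ be a smooth curve in $2\hat\Omega$ such that $\Exp T(t)=u\Exp(tV)$, where $u\in U$ and $V\in\fq$. Then $\frac d{dt}\nu_\eps(T(t))\le\nu(V)$.
\end{lemma}

\begin{proof}
For each $t$ we have $\frac{\sinh\ad T}{\ad T}T'=\Ad(k)V$ with some $k\in K$. By $K$-invariance, the gradient $Y$ of $\nu_\eps$ at $T$ is orthogonal to $[\fk,T]$, that is, $[T,Y]=0$. So $Y$ is fixed by the symmetric operator $\sinh(\ad T)/\ad T$, and $\langle Y,T'\rangle=\langle Y,\Ad(k)V\rangle\le\nu(V)$.
\end{proof}

\begin{cor}\label{c:triangle}
For $Y,Y'\in\hat\Omega$ there is a unique $T=T(Y,Y')\in2\hat\Omega$ such that $\exp(-Y')\Exp Y=\Exp T$ in the simply connected cover. It depends analytically on $(Y,Y')$, and $\nu(T)\le\nu(Y)+\nu(-Y')$ for every $\nu$ as above.
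\end{cor}

\begin{proof}
Write $\exp(-Y')\Exp(tY)=\Exp T(t)$ with $T(t)\in2\hat\Omega$, for as long as this is possible. Lemma~\ref{l:lip} gives $\nu(T(t))\le\nu(-Y')+t\nu(Y)$. With $\nu=\|\ad(\cdot)\|$ this shows that $T(t)$ stays in a compact subset of $2\hat\Omega$ for $t\le1$. Hence $T(1)$ exists.
\end{proof}

\section{Fourier analysis}

Let $\Lambda^+\subset i\fa^*$ be the set of highest weights of the $K$-spherical representations $\pi_\mu$ of $U$, and let $d(\mu)=\dim\pi_\mu$. Choose a $K$-fixed unit vector $e_\mu$ and a highest weight vector $v_\mu$ with $\langle v_\mu,e_\mu\rangle=1$, and put $\psi_\mu(u)=\langle\pi_\mu(u)e_\mu,e_\mu\rangle$. The Fourier coefficients $\tilde f(\mu)\in\cH=L^2(K/M)$ are
\[
\tilde f(\mu)(k)=\int_{U/K}f(x)\,\langle\pi_\mu(k)v_\mu,\pi_\mu(x)e_\mu\rangle\,dx .
\]

The Iwasawa projection extends holomorphically to the inverse of the crown $G\exp(\Omega)K_\C$, see \cite{KS,Hu} and \cite[Section 2]{OS2}. Thus there is a real analytic map $h\colon X_\Omega\times K/M\to\fa_\C$ such that $h(\Exp Y,k)$ is the analytic continuation of $H(\exp(-Y)k)$ from $Y\in i\fq$, and $\exp(-Y)k\in K_\C\exp(h(\Exp Y,k))N_\C$. Define the Poisson kernel $E_\gl(x)\in\cH$, and the \emph{Fourier transform} of a function or distribution with compact support in $X_\Omega$, by
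\[
E_\gl(x)(k)=e^{(\gl-\rho)(h(x,k))},\qquad \cF f(\gl)=\int f(x)E_\gl(x)\,dx .
\]
Then $\cF f$ is entire and $\cF f(\mu+\rho)=\tilde f(\mu)$, see \cite[Lemma 3.2]{OS2}. Let $(\psi,\psi')=\int\psi\psi'$ be the bilinear pairing on $\cH$. The \emph{Poisson transform} of $\psi\in\cH$ is
\[
P_\gl\psi(y)=(\psi,E_{-\gl}(y)),\qquad y\in X_\Omega .
\]
Both $\cF$ and $P_\gl$ commute with $K_0$.

On $G/K_0$ the kernel is $E_\gl(g)=\tau_\gl(g)1$, where
\[
\tau_\gl(g)\psi(k)=e^{(\gl-\rho)H(g^{-1}k)}\psi(\kappa(g^{-1}k))
\]
is the representation called $\sigma_{-\gl}$ in \cite{OS2}. The representations $\tau_\gl$ and $\tau_{-\gl}$ are dual under $(\cdot,\cdot)$. Let $L$ be the left action of the enveloping algebra $\cU(\fg)$, and $v\mapsto\check v$ its principal anti-automorphism. By analytic continuation we have, for $v\in\cU(\fg)$,
\begin{gather}
\cF(L(v)f)(\gl)=\tau_\gl(v)\cF f(\gl),\qquad P_\gl\tau_\gl(v)1=L(v)P_\gl1,\label{e:inter}\\
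(\psi,\tau_{-\gl}(v)1)=[L(\check v)P_\gl\psi](x_0).\label{e:jet}
\end{gather}
Put $\Phi_\gl(x,y)=(E_\gl(x),E_{-\gl}(y))$. On $G/K_0$ this is the value at $y^{-1}x$ of the spherical function $(\tau_\gl(\cdot)1,1)$. Hence, again by analytic continuation,
\[
\Phi_{w\gl}=\Phi_\gl\quad(w\in W),\qquad \Phi_{\mu+\rho}(x,y)=\psi_\mu(x^{-1}y)\quad(\mu\in\Lambda^+).
\]
The $\mu$-th term in the Fourier series of $f$ is $f_\mu(y)=d(\mu)\int f(x)\psi_\mu(x^{-1}y)\,dx$. It follows that
\begin{equation}\label{e:inv}
f_\mu=d(\mu)P_{\mu+\rho}\cF f(\mu+\rho)\quad\text{on }X_\Omega .
\end{equation}
In particular, the values of $\cF f$ on $\Lambda^++\rho$ determine $f$.

The Harish-Chandra isomorphism (see \cite[Lemma 5.1]{OS1}) attaches to each $W$-invariant polynomial $p$ on $\fa^*_\C$ an invariant differential operator $D_p$ of order $\deg p$. It multiplies $f_\mu$ by $p(\mu+\rho)$, and $\cF(D_pf)=p\,\cF f$. If $p$ is homogeneous, the principal part of $D_p$ at $x_0$ is the $K$-invariant extension of $p(\partial)$ from $\fa$ to $\fq$. The basic invariants have no common zero except $0$, and their degrees divide $|W|$. So for each $j\in|W|\N$ there are finitely many invariants $p$ of degree $\le j$ such that
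\begin{equation}\label{e:decay}
\jl^j\le C\max_p|p(\gl)| .
\end{equation}
Let $p_0$ be the quadratic form which equals $|\gl|^2$ on $i\fa^*$. Then $\cL:=D_{p_0}=|\rho|^2-\Delta$, and both $E_\gl$ and $P_\gl\psi$ solve $\cL\Theta=p_0(\gl)\Theta$.

We use two standard interior estimates for solutions of this equation. In both, $D$ is a differential operator, and $C,m$ are independent of $\gl$ and $\Theta$. The first is obtained by rescaling, the second from elliptic regularity for powers of $\cL$.
\begin{itemize}
\item[(I1)] For fixed small $c>0$ we have $|D\Theta(x)|\le C\jl^m\|\Theta\|_{L^2(B)}$, where $B$ is the ball of radius $c/\jl$ about $x$.
\item[(I2)] If $\Theta$ is a distribution solution on an open set $O$, and $|\Theta(f)|\le a\|f\|_{C^j}$ for $f\in C_c^\infty(O)$, then $|D\Theta|\le Ca\jl^m$ on any fixed compact subset of $O$.
\end{itemize}
By taking inner products with unit vectors, (I2) extends to $\cH$-valued $\Theta$.

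\begin{lemma}\label{l:sl2}
Let $\alpha\in\Sigma^+$, and let $H_\alpha\in i\fa$ be the coroot. There exists $k_\alpha\in K_0$ such that
\[
|E_\gl(\Exp Z)(k_\alpha)|=(\cos|\alpha(Z)|)^{(\gl-\rho)(H_\alpha)/2}\qquad(Z\in\Omega,\ \gl\in i\fa^*).
\]
\end{lemma}

\begin{proof}
Let $k_\alpha$ be the image of the rotation by $\pi/4$ under a homomorphism $\mathrm{SL}(2,\mathbb R)\to G$ associated with $\alpha$ and compatible with $\theta$. For $Z=tH_\alpha+Z'\in i\fa$ with $\alpha(Z')=0$, the Iwasawa decomposition of $\mathrm{SL}(2,\mathbb R)$ gives $H(\exp(-Z)k_\alpha)=\frac12\log(\cosh2t)H_\alpha-Z'$. Now continue analytically to $Z\in\Omega$, where $2t=\alpha(Z)$ and $(\gl-\rho)(Z')$ are imaginary.
\end{proof}

\section{The spherical functions}

For $T\in2\hat\Omega$ put $\phi_\gl(T)=\Phi_\gl(\Exp\frac T2,\Exp(-\frac T2))$. This function is analytic and $K$-invariant. Near $0$ it is the value at $\exp T$ of the analytically continued spherical function. Hence
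\begin{equation}\label{e:Phiphi}
\Phi_\gl(\Exp Y,\Exp Y')=\phi_\gl(T(Y,Y'))
\end{equation}
holds for small $Y,Y'$, and by Corollary~\ref{c:triangle} and analyticity it holds on $\hat\Omega\times\hat\Omega$.

The next estimate is due to Opdam \cite{Op} on $\hat\Omega$, and to Ho and \'Olafsson \cite{HO} on the doubled domain. We recall the short argument.

\begin{lemma}\label{l:opdam}
For each $\eps>0$ there exists $C$ such that $|\phi_\gl(T)|\le Ce^{\nu_\gl(T)}$ for all $\gl\in\fa^*_\C$ and all $T\in\fq$ with $\|\ad T\|\le\pi-\eps$.
\end{lemma}

\begin{proof}
We may assume that $T=-Z$ with $Z\in\fa$ regular. By \cite[Thm.~3.15]{Op}, applied to the root system $2\Sigma$, there is a holomorphic function $G_\gl$ near $0$ in $\fa_\C$ with $G_\gl(0)=1$ and
\[
\partial_VG_\gl+\sum_{\alpha\in\Sigma^+}\frac{m_\alpha\alpha(V)}{1-e^{-2\alpha}}(1-s_\alpha)G_\gl=(\gl+\rho)(V)G_\gl\qquad(V\in\fa_\C).
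\]
Its average over $W$ is Harish-Chandra's spherical function, that is, $\phi_\gl(-\,\cdot\,)$. Put $g_w(t)=G_\gl(twZ)$ and $\alpha(wZ)=ia_{\alpha w}$. Then
\[
g_w'=\gl(wZ)g_w+\sum_{\alpha\in\Sigma^+}\frac{m_\alpha}2\Big[ia_{\alpha w}\,g_{s_\alpha w}-a_{\alpha w}\cot(ta_{\alpha w})\,(g_w-g_{s_\alpha w})\Big].
\]
This system is regular for $0<t\le1$. So the $g_w$ continue analytically to $[0,1]$, with sum $|W|\phi_\gl(-tZ)$. The number $c_{\alpha w}=a_{\alpha w}\cot(ta_{\alpha w})$ is unchanged under $w\mapsto s_\alpha w$, and it is bounded below by a constant which depends only on $\eps$. Moreover,
\[
\Re\sum_wc_{\alpha w}(g_w-g_{s_\alpha w})\overline{g_w}=\tfrac12\sum_wc_{\alpha w}|g_w-g_{s_\alpha w}|^2 .
\]
Therefore $y=\sum_w|g_w|^2$ satisfies $y'\le(2\nu_\gl(-Z)+C)y$ and $y(0)=|W|$, and the lemma follows.
\end{proof}

\begin{cor}\label{c:Phi}
Let $Y$ vary in a compact subset of $\hat\Omega$, and let $D$ be a differential operator in the variable $x$. There exist $C$ and $m$ such that, at $x=\Exp Y$,
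\[
|D\Phi_\gl(x,y)|\le C\jl^m e^{\nu_\gl(Y)+|y||\Re\gl|}\qquad(y\in X_\Omega,\ \gl\in\fa^*_\C).
\]
For $D=1$ one can take $m=0$.
\end{cor}

\begin{proof}
For $D=1$, combine \eqref{e:Phiphi} and Lemma~\ref{l:opdam} with Corollary~\ref{c:triangle}, applied to $\|\ad(\cdot)\|$ and to $\nu_\gl$. The general case follows from (I1), because $\nu_\gl$ has Lipschitz constant at most $|\gl|$.
\end{proof}

\section{The Paley--Wiener space}

For $\psi\in\cH$ and $\gl\in\fa^*_\C$ we define $\|\psi\|_\gl\in[0,\infty]$ by
\begin{equation}\label{e:norm}
\|\psi\|_\gl^2=\int_{X_\Omega}|P_\gl\psi(y)|^2e^{-2|y||\Re\gl|}\,dy .
\end{equation}

\begin{defi}\label{d:PW}
Let $\Gamma$ be a body. An entire function $\varphi\colon\fa^*_\C\to\cH$ is called \emph{symmetric} if $P_{w\gl}\varphi(w\gl)=P_\gl\varphi(\gl)$ for all $w\in W$ and all $\gl$. The \emph{Paley--Wiener space} $\PW_\Gamma$ consists of the symmetric entire functions such that for each $N\in\N$
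\begin{equation}\label{e:new}
\|\varphi(\gl)\|_\gl\le C_N\jl^{-N}e^{q_\Gamma(\gl)}\qquad(\gl\in\fa^*_\C).
\end{equation}
\end{defi}

We topologize $\PW_\Gamma$ by the best constants $C_N$ together with locally uniform convergence in $\cH$. By Fatou's lemma it is a Fr\'echet space.

An entire function $F$ with values in a finite dimensional space is said to be \emph{of type $\Gamma$} if $|F(\gl)|\le C_N\jl^{-N}e^{q_\Gamma(\gl)}$ for all $N$. If $F$ is entire and $pF$ is of type $\Gamma$ for some polynomial $p\ne0$, then $F$ is of type $\Gamma$ (see \cite[Section 7.3]{Ho}).

For an irreducible representation $\delta$ of $K_0$, with contragredient $\check\delta$, we write $\psi_\delta$ for the component of $\psi$ in the isotypical subspace $\cH_\delta$. We need the following theorem of Kostant \cite{Ko1}; see also \cite[Ch.~III, \S\S2--4]{GASS}. There is a finite dimensional $\Ad(K_0)$-module $\cU_\delta\subset\cU(\fg)$, isotypical of type $\delta$, such that the map
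\[
Q_\delta(\gl)\colon\cU_\delta\to\cH_\delta,\qquad v\mapsto\tau_\gl(v)1,
\]
which is polynomial in $\gl$, is bijective for all $\gl\in-\cT$.

\begin{lemma}\label{l:sym}
An entire function $\varphi$ is symmetric if and only if each of the meromorphic functions $\varphi^\flat_\delta(\gl)=Q_\delta(\gl)^{-1}\varphi_\delta(\gl)$ is $W$-invariant. In that case the $\varphi^\flat_\delta$ are entire.
\end{lemma}

\begin{proof}
By $K_0$-equivariance, $\varphi$ is symmetric if and only if all $\varphi_\delta$ are. Since $P_\gl1=\Phi_\gl(x_0,\cdot)$ is $W$-invariant in $\gl$, we obtain from \eqref{e:inter} that
\[
P_{w\gl}\varphi_\delta(w\gl)=P_\gl Q_\delta(\gl)\varphi_\delta^\flat(w\gl)
\]
for generic $\gl$. By \eqref{e:jet}, $P_\gl$ is injective on $\cH_\delta$ whenever $Q_{\check\delta}(-\gl)$ is surjective. Hence $P_\gl Q_\delta(\gl)$ is injective for generic $\gl$, and the first statement follows. Finally, $\varphi^\flat_\delta$ is holomorphic near each point of $-\cT$, and this set meets every $W$-orbit.
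\end{proof}

The normalized intertwining operator from $\tau_\gl$ to $\tau_{w\gl}$ equals $Q_\delta(w\gl)Q_\delta(\gl)^{-1}$ on $\cH_\delta$. So symmetry is the Weyl group condition (c) of \cite[Def.~5.1]{OS2}, imposed on each $K_0$-type.

\section{Fourier transform maps into Paley--Wiener space}

\begin{thm}\label{t:into}
Let $\Gamma\subset\Omega$ be a body. Then $\cF$ maps $C^\infty_\Gamma(U/K)$ continuously into $\PW_\Gamma$.
\end{thm}

\begin{proof}
We have
\begin{equation}\label{e:PF}
P_\gl\cF f(\gl)(y)=\int f(x)\Phi_\gl(x,y)\,dx .
\end{equation}
Hence $\cF f$ is symmetric, and Corollary~\ref{c:Phi} gives $\|\cF f(\gl)\|_\gl\le C\|f\|_{L^1}e^{q_\Gamma(\gl)}$. We apply this to the functions $D_pf$ and use \eqref{e:decay}. The result is \eqref{e:new}, with $C_N$ bounded by a $C^j$-norm of $f$. Continuity for locally uniform convergence is clear from the definition of $\cF$.
\end{proof}

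\section{Fourier transform maps onto Paley--Wiener space}

In this section $\Gamma\subset\Omega$ is a body. We begin with $K$-invariant functions. For small balls the following lemma is contained in \cite[Thm.~4.2]{OS1}.

\begin{lemma}\label{l:scalar}
Let $F$ be a scalar $W$-invariant function of type $\Gamma$. There is a $K$-invariant $f\in C^\infty_\Gamma(U/K)$ with $\cF f(\gl)=F(\gl)1$ for all $\gl\in\fa^*_\C$.
\end{lemma}

\begin{proof}
Fix $Z\in\Gamma$ and put
\[
c(t,\gl)=\frac1{|W|}\sum_{w\in W}e^{-t\gl(wZ)},\qquad \Psi_t=\sum_{\mu\in\Lambda^+}d(\mu)c(t,\mu+\rho)\psi_\mu .
\]
The distribution $\Psi_t$ depends smoothly on $t$ and continuously on $Z$. Write $\prod_w(s+\gl(wZ))=\sum_jp_j(\gl)s^{|W|-j}$, where $p_j$ is invariant and homogeneous of degree $j$. The operator $\Pi=\sum_jD_{p_j}\partial_t^{|W|-j}$ has analytic coefficients and annihilates $\Psi$. Furthermore, $\partial_t^j\Psi_t|_{t=0}=D_{r_j}\delta_{x_0}$, where $r_j$ is the invariant polynomial $\partial_t^jc(0,\cdot)$. Hence $\Pi(1_{t\ge0}\Psi)$ is supported at $(0,x_0)$.

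We claim that $\Psi_t$ is supported in $X_\Gamma$ for $0\le t\le1$. Let $\Gamma'\subset\Omega$ be a body which contains $\Gamma$ in its interior, and let $\nu$ be the Minkowski functional of $\hat\Gamma'$. Then $\nu\le a<1$ on $\hat\Gamma$. Fix $b\in(a,1)$. For small $\eps$ there is a smooth function $\beta$, constant on $[b,\infty)$, with $0\le\beta'<1/a$ and $\beta(b)-\beta(\nu_\eps(0))>1$. Define $\chi(\Exp T)=\beta(\nu_\eps(T))$ for $T\in\hat\Omega$, and $\chi=\beta(b)$ outside $X_\Omega$. Then $\chi$ is smooth, and
\begin{equation}\label{e:chi}
\chi-\chi(x_0)>1\quad\text{outside }X_{\Gamma'} .
\end{equation}
At any point of $U/K$ we can translate $d\chi$ by an element of $U$ to a covector $\zeta\in\fa^*\subset\fq^*$. By Lemma~\ref{l:lip} we have $\zeta(wZ)<1$ for all $w$. The principal symbol of $\Pi$ at $dt-d\chi$ is $\prod_w(1-\zeta(wZ))\ne0$, so the level surfaces of $t-\chi$ are non-characteristic.

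The function $t-\chi$ attains a minimum on the support of $1_{t\ge0}\Psi$. By Holmgren's theorem \cite[Thm.~8.6.5]{Ho}, the support of a distribution solution of $\Pi$ cannot touch a non-characteristic surface from one side. The minimum is therefore attained at $(0,x_0)$, and $\chi(x)-\chi(x_0)\le t$ on the support. The claim now follows from \eqref{e:chi}, since $\Gamma'$ was arbitrary.

In particular $\cF\Psi_t(\gl)$ is defined for $0\le t\le1$. It satisfies the same ordinary differential equation $\sum_jp_j(\gl)\partial_t^{|W|-j}y=0$ as $c(t,\gl)1$, with the same initial data. Hence $\cF\Psi_1(\gl)=c(1,\gl)1$.

By the Euclidean Paley--Wiener theorem, $F(\gl)=\int g(Z)e^{-\gl(Z)}\,dZ$ with $g$ smooth, $W$-invariant and supported in $\Gamma$. Let $f$ be the integral of $\Psi_1$ against $g(Z)\,dZ$. It is supported in $X_\Gamma$, and $\cF f=F1$. It equals $\sum d(\mu)F(\mu+\rho)\psi_\mu$, which is smooth since the coefficients decrease rapidly.
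\end{proof}

\begin{lemma}\label{l:types}
Let $\varphi$ be entire and symmetric, and assume that $\gl\mapsto(\varphi(\gl),\tau_{-\gl}(v)1)$ is of type $\Gamma$ for each $v\in\cU(\fg)$. Then each $\varphi_\delta$ is of type $\Gamma$, and $\varphi_\delta=\cF f_\delta$ for a function $f_\delta\in C^\infty_\Gamma(U/K)$ which is isotypical of type $\delta$.
\end{lemma}

\begin{proof}
For $v\in\cU_{\check\delta}$ the assumption says that $(\varphi_\delta(\gl),Q_{\check\delta}(-\gl)v)$ is of type $\Gamma$. By Cramer's rule, so is $\det Q_{\check\delta}(-\gl)\det Q_\delta(\gl)\,\varphi^\flat_\delta(\gl)$. By Lemma~\ref{l:sym}, $\varphi^\flat_\delta$ is entire and $W$-invariant. Hence it is of type $\Gamma$, and so is $\varphi_\delta$. Write $\varphi^\flat_\delta=\sum_iF_iv_i$ in a basis $v_i$ of $\cU_\delta$, and choose $f_i$ with $\cF f_i=F_i1$ by Lemma~\ref{l:scalar}. By \eqref{e:inter}, the function $f_\delta=\sum_iL(v_i)f_i$ has the required properties.
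\end{proof}

\begin{thm}\label{t:onto}
Let $\varphi$ be entire and symmetric. Assume that \eqref{e:new} holds for all $N$, with the integral in \eqref{e:norm} taken only over $X_\Gamma$. Then $\varphi=\cF f$ for some $f\in C^\infty_\Gamma(U/K)$.
\end{thm}

\begin{proof}
For small $c$ the ball of radius $c/\jl$ about $x_0$ lies in $X_\Gamma$, and on this ball the weight in \eqref{e:norm} is at least $e^{-2c}$. By (I1) and \eqref{e:jet}, the assumption of Lemma~\ref{l:types} is satisfied. Let $f_\delta$ be the functions it provides.

For a finite set $S$ of $K_0$-types let $f_S$ and $\varphi_S$ be the sums over $\delta\in S$. The function $P_\gl\varphi_S(\gl)$ is the orthogonal projection of $P_\gl\varphi(\gl)$ onto a sum of isotypical subspaces of $L^2(X_\Gamma)$. Since $f_S$ is supported in $X_\Gamma$, it follows from \eqref{e:inv} that
\[
\|\cL^jf_S\|_{L^2(U/K)}\le\sum_{\mu\in\Lambda^+}d(\mu)\,|\mu+\rho|^{2j}\,\|P_{\mu+\rho}\varphi(\mu+\rho)\|_{L^2(X_\Gamma)} .
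\]
The right side does not depend on $S$. It is finite by \eqref{e:new}, because $\Re(\mu+\rho)=0$. The functions $\cL^jf_\delta$ are mutually orthogonal, so $\sum_\delta\|\cL^jf_\delta\|^2<\infty$ for every $j$. Hence $f=\sum_\delta f_\delta$ converges in $C^\infty_\Gamma(U/K)$, and $\cF f=\sum_\delta\varphi_\delta=\varphi$.
\end{proof}

Theorems \ref{t:into} and \ref{t:onto}, together with \eqref{e:inv} and the open mapping theorem, give the main result.

\begin{thm}\label{t:main}
For every body $\Gamma\subset\Omega$ the Fourier transform is a topological isomorphism of $C^\infty_\Gamma(U/K)$ onto $\PW_\Gamma$, and the elements of $\PW_\Gamma$ are determined by their values on $\Lambda^++\rho$. In particular, this holds for the balls of radius $r<\pi/(2\max_{\alpha\in\Sigma}|\alpha|)$.
\end{thm}

By Lemma~\ref{l:types} and the proof of Theorem~\ref{t:onto}, a $K$-finite symmetric function belongs to $\PW_\Gamma$ if and only if it is of type $\Gamma$. Thus the $K$-finite part of Theorem~\ref{t:main}, for small balls, is \cite[Thm.~7.2]{OS2}.

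\begin{cor}\label{c:dist}
The Fourier transform is a bijection from the space of distributions supported in $X_\Gamma$ onto the space of symmetric entire functions $\varphi$ such that $\|\varphi(\gl)\|_\gl\le C\jl^Ne^{q_\Gamma(\gl)}$ for some $C$ and $N$.
\end{cor}

\begin{proof}
Let $f$ be such a distribution. In \eqref{e:PF} we insert a cut-off function which, in the coordinates $\Exp$, equals $1$ near $\hat\Gamma$, is supported within distance $c/\jl$ of $\hat\Gamma$, and has derivatives of order $j$ bounded by $C\jl^j$. On its support $\nu_\gl\le q_\Gamma(\gl)+c$, so the estimate follows from Corollary~\ref{c:Phi}.

Conversely, let $\varphi$ be given. Choose a scalar $W$-invariant function $F$ with $F(0)=1$, whose type is the unit ball $B\subset\fa$. For small $\eps$ we have $F(\eps\gl)\varphi(\gl)=\cF f_\eps(\gl)$ with $f_\eps\in C^\infty_{\Gamma+\eps B}(U/K)$, by Theorem~\ref{t:main}. For $g\in C_c^\infty(X_\Omega)$ it follows from \eqref{e:inv} that
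\[
\int f_\eps g=\sum_{\mu}d(\mu)F(\eps(\mu+\rho))\,|\mu+\rho|^{-2j}\int(\cL^jg)\,P_{\mu+\rho}\varphi(\mu+\rho).
\]
For large $j$ the sum converges dominatedly as $\eps\to0$. So $f_\eps$ tends to a distribution $f$ supported in $X_\Gamma$, and $\cF f=\varphi$.
\end{proof}

\section{The norm and the domain cannot be changed}

In this section we show that the norm of $\cH$ cannot be used in Theorem~\ref{t:main}, and that $\Omega$ cannot be enlarged.

\begin{lemma}\label{l:sup}
Let $O\subset U/K$ be open, and let $O'\subset X_\Omega$ be open, $K$-invariant and relatively compact in $O$. Let $\Theta$ be an $\cH$-valued distribution on $O$ such that $\cL\Theta=p_0(\gl)\Theta$, $\|\Theta(f)\|\le a\|f\|_{C^j}$, and $\Theta=E_\gl$ on $O'$. Then $|E_\gl(x)(k)|\le Ca\jl^m$ on $O'\times K$, with $C$ and $m$ depending only on $O$, $O'$ and $j$.
\end{lemma}

\begin{proof}
By (I2), the derivatives of $x\mapsto E_\gl(x)$ satisfy such bounds on $O'$ in the norm of $\cH$. Since $E_\gl(lx)(lk)=E_\gl(x)(k)$ for $l\in K_0$, the same holds for the derivatives of $E_\gl(x)$ along $K/M$. Now apply Sobolev's inequality on $K/M$.
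\end{proof}

For $s<\pi/(2\max|\alpha|)$ put
\[
S(\gl,s)=\sup\{|E_\gl(x)(k)|\mid |x|\le s,\ k\in K\}.
\]
Let $\Delta_K\ge0$ be the Casimir operator of $K$, acting on $K/M$ and on $U/K$. The next lemma says that a derivative along $K/M$ costs only a factor $\jl^{1/2}$, provided the ball is enlarged.

\begin{lemma}\label{l:half}
For each $s>0$ as above there exists $\eps\in(0,s)$ such that
\[
\|\Delta_K^jE_\gl(x)\|\le C_j\jl^jS(\gl,s)\qquad(|x|\le\eps,\ \gl\in\fa^*_\C,\ j\in\N).
\]
\end{lemma}

\begin{proof}
By equivariance it suffices to estimate the derivatives of order $\le2j$ at $Z=0$ of the holomorphic function
\[
\xi(Z)=e^{(\gl-\rho)H(\exp(-Y)\exp Z)},\qquad Z\in\fk_\C\text{ small},\quad Y\in\fq,\ |Y|\le\eps .
\]
Here $H$ is extended holomorphically to a neighborhood of $e$ in $U_\C$. Let $\mathfrak v=\fu\cap(\fn_\C+\theta\fn_\C)$. As real vector spaces,
\[
\fu_\C=\mathfrak v\oplus\fm_\C\oplus\fa_\C\oplus\fn_\C,\qquad \fk_\C\subset\mathfrak v\oplus\fm_\C\oplus\fn_\C .
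\]
The inverse function theorem therefore gives
\[
\exp Z=\exp V\,\exp Z_\fm\,\exp Z_\fa\,\exp Z_\fn,\qquad V\in\mathfrak v,\quad V=O(|Z|),\quad Z_\fa=O(|Z|^2).
\]
The element $\exp(-Y)\exp V$ belongs to $U$. If $\eps$ and $Z$ are small, it equals $k\exp(-Y')$ with $k\in K_0$ near $e$, $Y'\in\fq$ and $|Y'|\le s$. Hence $H(\exp(-Y)\exp Z)=h(\Exp Y',e)+Z_\fa$, and
\[
|\xi(Z)|\le e^{C\jl|Z|^2}S(\gl,s).
\]
Cauchy's estimates on a ball of radius $c\jl^{-1/2}$ finish the proof.
\end{proof}

Let $\Gamma\subset\Omega$ be a body. We call a function $\omega\colon\fa^*_\C\to[0,\infty)$ \emph{admissible} if $\omega(\gl)\|\cF f(\gl)\|$ is bounded for each $f\in C^\infty_\Gamma(U/K)$.

\begin{thm}\label{t:nogo}
Let $\Gamma\subset\Omega$ be any body.
\begin{itemize}
\item[(i)] There exist $f\in C^\infty_\Gamma(U/K)$ and $c>0$ such that $\|\cF f(-n\rho)\|\ge e^{cn}$ for infinitely many $n\in\N$. In particular, $\cF f$ does not satisfy \eqref{e:old} for any $r$.
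\item[(ii)] There is a distribution $g\notin L^2(U/K)$, supported in $X_\Gamma$, such that $\omega(\gl)\|\cF g(\gl)\|$ is bounded for every admissible $\omega$. Hence no family of conditions $\sup_\gl\omega(\gl)\|\varphi(\gl)\|<\infty$ singles out $\cF(C^\infty_\Gamma(U/K))$ among the symmetric entire functions.
\end{itemize}
\end{thm}

\begin{proof}
Choose $s>0$ such that $\Gamma$ contains the ball of radius $3s$. Let $\omega$ be admissible. By the Banach--Steinhaus theorem, $\omega(\gl)\|\cF f(\gl)\|\le C\|f\|_{C^j}$ for some $C$ and $j$. Lemma~\ref{l:sup}, applied on the open balls of radii $3s$ and $2s$, gives
\begin{equation}\label{e:adm}
\omega(\gl)S(\gl,s)\le C\jl^m .
\end{equation}

(i) By Lemma~\ref{l:sl2} we have $S(-n\rho,s)\ge e^{2cn}$ for some $c>0$. The weight which equals $e^{-cn}$ at $-n\rho$ and vanishes elsewhere violates \eqref{e:adm}, so it is not admissible. This proves (i), as $\Re(-n\rho)=0$.

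(ii) Let $\eps$ be as in Lemma~\ref{l:half}. Choose a smooth function $\chi\ne0$ with compact support in $\{Z\in\fa^+\mid|Z|<\eps\}$, where $\fa^+$ is an open chamber. Since $\dim K/M>0$, there are unit vectors $\eta_n\in\cH$ with $\Delta_K\eta_n=c_n\eta_n$, where the $c_n\ge n$ are distinct ($n\ge1$). Define
\[
g_n(k\Exp Z)=\chi(Z)\eta_n(k)\qquad(k\in K,\ Z\in\fa^+,\ |Z|<\eps),
\]
and $g_n=0$ elsewhere. The $g_n$ are smooth and mutually orthogonal, they have the same $L^2$-norm, and $\Delta_Kg_n=c_ng_n$. Hence $g=\sum g_n=\Delta_K^2\sum c_n^{-2}g_n$ is a distribution supported in $X_\Gamma$, and $g\notin L^2$.

Let $j\in|W|\N$. Since $\Delta_K\cF g_n(\gl)=c_n\cF g_n(\gl)$, Lemma~\ref{l:half} gives
\[
\|\cF g_n(\gl)\|\le C_j\,c_n^{-2j}\jl^{2j}S(\gl,s).
\]
Using polar coordinates we see that $\|Dg_n\|_{L^2}\le Cc_n^{l/2}$ for each differential operator $D$ of order $l$. By \eqref{e:decay} this gives
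\[
\|\cF g_n(\gl)\|\le C_j\,c_n^{3j/2}\jl^{-3j}S(\gl,s).
\]
The geometric mean of the two bounds is $C_jc_n^{-j/4}\jl^{-j/2}S(\gl,s)$. Summing over $n$ we obtain $\|\cF g(\gl)\|\le C_N\jl^{-N}S(\gl,s)$ for all $N$, and by \eqref{e:adm} $\omega\|\cF g\|$ is bounded. Finally, $\cF g$ is symmetric by \eqref{e:PF}, and by \eqref{e:inv} it is not the transform of a smooth function.
\end{proof}

The conclusion of (i) cannot be avoided by a different interpolation of the Fourier coefficients. Indeed, suppose that a symmetric entire $\varphi$ satisfies \eqref{e:old} with $r<\pi/(2\max|\alpha|)$ and agrees with $\cF f$ on $\Lambda^++\rho$. Then Lemma~\ref{l:types} and \eqref{e:inv} show that $\varphi_\delta=(\cF f)_\delta$ for all $\delta$.

\begin{thm}\label{t:sharp}
Let $\Gamma$ be a body which is not contained in $\bar\Omega$, for example a ball of radius $r>\pi/(2\max|\alpha|)$. Then it is false that for each $f\in C^\infty_\Gamma(U/K)$ there is exactly one $\varphi\in\PW_\Gamma$ with $\varphi(\mu+\rho)=\tilde f(\mu)$ for all $\mu\in\Lambda^+$.
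\end{thm}

\begin{proof}
Assume the contrary, and write $\varphi=Jf$. By uniqueness, $J$ is linear, has closed graph, and satisfies $J\cL f=p_0Jf$. Hence $\Theta(f)=Jf(0)$ is an $\cH$-valued distribution of finite order on the interior $O$ of $X_\Gamma$, and $\cL\Theta=0$. By Theorem~\ref{t:into} and uniqueness, $Jf=\cF f$ if $f\in C^\infty_{\Gamma_0}(U/K)$ for a body $\Gamma_0\subset\Gamma\cap\Omega$.

Choose $t<1$ with $t\Gamma\not\subset\bar\Omega$. Let $\Gamma_1$ be the interior of $t\Gamma\cap\Omega$, and put $O'=X_{\Gamma_1}$. Then $\Theta=E_0$ on $O'$. The closure of $\hat\Gamma_1$ lies in the interior of $\hat\Gamma$, and $\Exp$ is a local diffeomorphism at its points. So $O'$ is relatively compact in $O$, and by Lemma~\ref{l:sup} the kernel $E_0$ is bounded on $O'\times K$. But $\Gamma_1$ contains points $Z$ with $|\alpha(Z)|$ arbitrarily close to $\pi/2$, for some $\alpha\in\Sigma^+$. This contradicts Lemma~\ref{l:sl2}, because $\rho(H_\alpha)>0$.
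\end{proof}

\section{Explicit forms of the growth condition}\label{s:explicit}

The first result shows that \eqref{e:old} survives on the tube $\cT$, and that it only has to be supplemented by one scalar condition. We denote by $w_0$ the longest element of $W$, and also a representative in $K_0$.

\begin{thm}\label{t:tube}
Let $\Gamma\subset\Omega$ be a body. A symmetric entire function $\varphi$ belongs to $\PW_\Gamma$ if and only if the following two conditions hold.
\begin{itemize}
\item[(i)] $\|\varphi(\gl)\|\le C_N\jl^{-N}e^{q_\Gamma(\gl)}$ for all $\gl\in\cT$ and all $N$.
\item[(ii)] The function $I_\varphi(\gl)=\int_{K/M}\varphi(\gl)(k)\,\overline{\varphi(w_0\gl)(kw_0)}\,dk$ decreases rapidly on $\Lambda^++\rho$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\gl\mapsto\bar\gl$ be the conjugation which fixes $i\fa^*$. On $G$ the function $H$ has values in $i\fa$ and satisfies $H(\theta(g)w_0)=-w_0H(g)$. By analytic continuation,
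\begin{equation}\label{e:conj}
\overline{E_\gl(\Exp Y)}=E_{\bar\gl}(\Exp(-Y)),\qquad E_{-\gl}(\Exp Y)(k)=E_{w_0\gl}(\Exp(-Y))(kw_0).
\end{equation}
For $\gl\in i\fa^*$ it follows that $E_{-\gl}(y)(k)=\overline{E_{w_0\gl}(y)(kw_0)}$. Hence for $f\in C^\infty_\Gamma(U/K)$,
\begin{equation}\label{e:planch}
d(\mu)I_{\cF f}(\mu+\rho)=d(\mu)\iint f(x)\overline{f(y)}\,\Phi_{\mu+\rho}(x,y)\,dx\,dy=\|f_\mu\|_{L^2}^2 .
\end{equation}

Assume $\varphi\in\PW_\Gamma$, so that $\varphi=\cF f$. Then (ii) follows from \eqref{e:planch}. For (i), let $u=\exp(-Y)k$ and $h=h(\Exp Y,k)$. From $u\in K_\C\exp(h)N_\C$ we get
\[
\langle\pi_\mu(\theta(u)^{-1}u)v_\mu,v_\mu\rangle=e^{2\mu(h)}\|v_\mu\|^2,
\]
and hence $|e^{\mu(h)}|\le1$ (compare \cite{Cl}). As $\Lambda^+$ generates the closed chamber as a convex cone, $|E_\gl|\le|E_\eta|$ pointwise for $\gl\in\cT$ and $\eta=\Re\gl$. By \eqref{e:conj} and Lemma~\ref{l:opdam},
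\[
\|E_\eta(\Exp Y)\|^2=\phi_\eta(2Y)\le Ce^{2q_\Gamma(\gl)}\qquad(Y\in\hat\Gamma).
\]
Now (i) follows with the help of \eqref{e:decay}.

Conversely, assume (i) and (ii). The function $(\varphi(\gl),\tau_{-\gl}(v)1)$ is $W$-invariant by \eqref{e:jet}, so (i) implies that it is of type $\Gamma$. Let $f_\delta$ be as in Lemma~\ref{l:types}. Since $I_\varphi=\sum_\delta I_{\varphi_\delta}$, we obtain from \eqref{e:planch} that
\[
\sum_\delta\|\cL^jf_\delta\|^2=\sum_\mu d(\mu)|\mu+\rho|^{4j}I_\varphi(\mu+\rho)<\infty .
\]
Thus $f=\sum f_\delta$ converges in $C^\infty_\Gamma(U/K)$, and $\varphi=\cF f\in\PW_\Gamma$.
\end{proof}

In rank one, support and smoothness are described by a single explicit estimate.

\begin{thm}\label{t:rankone}
Assume $\dim\fa=1$, and let $\Gamma\subset\Omega$ be the ball of radius $r$. A symmetric entire function $\varphi$ belongs to $\PW_\Gamma$ if and only if for each $N$
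\begin{equation}\label{e:rankone}
\sum_\delta\|\varphi_\delta(\gl)\|\,\|\varphi_\delta(-\gl)\|\le C_N\jl^{-N}e^{2r|\Re\gl|}\qquad(\gl\in\fa^*_\C).
\end{equation}
\end{thm}

\begin{proof}
In rank one each non-zero $\cH_\delta$ is irreducible, and its $M\cap K_0$-fixed vectors form a line \cite{Ko1}. So $Q_\delta(-\gl)Q_\delta(\gl)^{-1}$ is a scalar rational function $a_\delta(\gl)$, with $a_\delta(\gl)a_\delta(-\gl)=1$. By Lemma~\ref{l:sym}, symmetry means $\varphi_\delta(-\gl)=a_\delta(\gl)\varphi_\delta(\gl)$. This applies in particular to $\gl\mapsto E_\gl(x)$. Let $\gl$ lie outside the countable set of zeros and poles of the $a_\delta$, and put
\[
n_\gl(\psi)^2=\sum_\delta|a_\delta(\gl)|\,\|\psi_\delta\|^2 .
\]
Then the left side of \eqref{e:rankone} is $n_\gl(\varphi(\gl))^2$.

For $x\in\Exp\Omega$ we have $\|E_\gl(x)_\delta\|=\|E_\gl(x)_{\check\delta}\|$. Indeed, all the types in $\cH$ are self-dual unless $G/K_0$ is a complex hyperbolic space. In that case complex conjugation is an isometry which fixes $\exp(i\fa)K_0$ pointwise. Its action on $K/M$ fixes $E_\gl(x)$ and interchanges $\cH_\delta$ and $\cH_{\check\delta}$. It follows that $|a_\delta|=|a_{\check\delta}|$, and therefore
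\begin{equation}\label{e:dual}
|(\psi,\psi')|\le n_\gl(\psi)\,n_{-\gl}(\psi').
\end{equation}

For such $x$, the vectors $E_\gl(x)_\delta$ and $\overline{E_{-\gl}(x)_{\check\delta}}$ both lie on the line of $M\cap K_0$-fixed vectors in $\cH_\delta$. With $\chi_\delta$ the character of $\delta$, we conclude that
\[
|a_\delta(\gl)|\,\|E_\gl(x)_\delta\|^2=|(E_\gl(x)_\delta,E_{-\gl}(x))|=\Big|\dim\delta\int_{K_0}\overline{\chi_\delta(k)}\,\Phi_\gl(kx,x)\,dk\Big| .
\]
The sum over $\delta$ of the right side is bounded by a $C^j$-norm of $k\mapsto\Phi_\gl(kx,x)$, where $j$ depends only on $K_0$. By Corollary~\ref{c:Phi} and the $K_0$-invariance of $n_\gl$,
\begin{equation}\label{e:nE}
n_\gl(E_\gl(x))\le C\jl^me^{|x||\Re\gl|}\qquad(|x|\le r).
\end{equation}

If $\varphi=\cF f$ with $f\in C^\infty_\Gamma(U/K)$, then \eqref{e:rankone} follows from \eqref{e:nE}, Minkowski's inequality and \eqref{e:decay}. It extends to the excluded $\gl$ by Fatou's lemma. Conversely, \eqref{e:rankone}, \eqref{e:dual} and \eqref{e:nE} give
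\[
|P_\gl\varphi(\gl)(y)|\le C_N\jl^{-N}e^{(r+|y|)|\Re\gl|}\qquad(|y|\le r),
\]
first for generic $\gl$ and then by continuity for all $\gl$. Now apply Theorems \ref{t:onto} and \ref{t:into}.
\end{proof}

\section{Final remarks}

Consider the unit sphere $S^n$, $n\ge2$, and identify $\gl$ with a complex number in such a way that the positive root is $1$. Then $\rho=(n-1)/2$, and $|\Re\gl|$ in the previous sections becomes $|\Im\gl|$. The kernel at $x=(\cos t,b'\sin t)$ is $(\cos t+i\,b\cdot b'\sin t)^{\gl-\rho}$, where $b,b'\in S^{n-1}$. On the spherical harmonics of degree $m$ on $S^{n-1}$, the map $Q_\delta(\gl)$ is $\prod_{j<m}(\gl-\rho-j)$ times a constant map. Thus for $r<\pi/2$ and generic $\gl$ the condition \eqref{e:rankone} reads
\[
\sum_{m=0}^\infty\ \prod_{j=0}^{m-1}\Big|\frac{\gl+\rho+j}{\gl-\rho-j}\Big|\ \|\varphi_m(\gl)\|^2\le C_N(1+|\gl|)^{-N}e^{2r|\Im\gl|} .
\]
For imaginary $\gl$ all the weights equal $1$, as in \eqref{e:old}. At $\gl=-l-\rho$ they are $\prod_{j<m}\frac{l-j}{l+n-1+j}$, which is exponentially small when $m$ is a fixed fraction of $l$. This discrepancy is invisible for bounded $m$, and it accounts for Theorem~\ref{t:nogo}(i) on the sphere.

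Two points are not settled here. Theorems \ref{t:main} and \ref{t:sharp} leave out the bodies in $\bar\Omega$ which touch the boundary, among them the ball of radius exactly $\pi/(2\max|\alpha|)$. Also, in higher rank we do not know whether $\|\cdot\|_\gl$ can be replaced by a norm given in closed form by the intertwining operators, as it can in Theorem~\ref{t:rankone}.

\end{document}
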